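\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\bdone}{{\boldsymbol{1}}}
\newcommand{\bdnot}{{\boldsymbol{0}}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\hs}[1]{\lVert#1\rVert_{HS}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\real}{Re}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newtheorem{example}{Example}

\begin{document}

\title[Equivalent block Jacobi matrices]{Equivalent block Jacobi matrices and a trace inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give one short proof of two theorems of Kozhan. The first says that $A_n\to\bdone$ for block Jacobi matrices of type $1$, $2$ or $3$ in the Nevai class, and the second that an $L^1$ condition makes the three types asymptotic to one another. In each type the blocks $A_n$ have positive eigenvalues, and this reduces both theorems to the inequality $\lambda+\lambda^{-1}\ge2$.
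\end{abstract}
\maketitle

\section{Introduction and results}

Let $A_n$ and $B_n$, $n\ge1$, be complex $l\times l$ matrices, with every $A_n$ invertible. They are the Jacobi parameters of the block Jacobi matrix
\begin{equation*}
J=\begin{pmatrix}
B_1&A_1&\bdnot&\\
A_1^*&B_2&A_2&\ddots\\
\bdnot&A_2^*&B_3&\ddots\\
&\ddots&\ddots&\ddots
\end{pmatrix}.
\end{equation*}
Another such matrix $\widetilde J$ is \emph{equivalent} to $J$ if there are unitaries $\sigma_1=\bdone,\sigma_2,\sigma_3,\ldots$ with
\begin{equation}\label{equiv}
\widetilde A_n=\sigma_n^*A_n\sigma_{n+1},\qquad \widetilde B_n=\sigma_n^*B_n\sigma_n .
\end{equation}
The first relation determines the $\sigma_n$ recursively. Equivalent matrices have the same matrix-valued spectral measure, and their right orthonormal polynomials are related by
\begin{equation}\label{poly}
\widetilde p_n(x)=p_n(x)\sigma_{n+1}.
\end{equation}
We refer to Damanik, Pushnitski and Simon \cite{DPS} for this background.

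Writing $T>0$ when $T$ is positive definite, one calls $J$
\begin{itemize}
\item of \emph{type $1$} when all the $A_n$ satisfy $A_n>0$;
\item of \emph{type $2$} when all the products $Q_n=A_1\cdots A_n$ satisfy $Q_n>0$;
\item of \emph{type $3$} when all the $A_n$ are lower triangular with positive diagonal.
\end{itemize}
Every equivalence class has a unique representative of each type \cite[Theorem~2.8]{DPS}. The \emph{Nevai class} consists of those $J$ for which $A_nA_n^*\to\bdone$ and $B_n\to\bdnot$.

\begin{theorem}\label{thm1}
Every block Jacobi matrix of type $1$, $2$ or $3$ in the Nevai class satisfies $\lim_{n\to\infty}A_n=\bdone$.
\end{theorem}

Types $1$ and $3$ are in \cite[Theorem~2.9]{DPS}. Type $2$ remained open there and was settled by Kozhan \cite{K}.

By \eqref{poly}, asymptotics of the orthonormal polynomials pass from one representative to another whenever $\sigma_n$ converges. This motivates a definition from \cite{K}.

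\begin{definition}
Equivalent matrices $J$ and $\widetilde J$ are asymptotic if the sequence $\sigma_n$ in \eqref{equiv} converges.
\end{definition}

Below, $\norm{X}$ is the operator norm and $\hs{X}=(\tr XX^*)^{1/2}$ is the Hilbert--Schmidt norm, so that $\norm{X}\le\hs{X}\le\sqrt l\,\norm{X}$.

\begin{theorem}\label{thm2}
If
\begin{equation}\label{L1}
\sum_{n=1}^\infty\bigl[\,\norm{\bdone-A_nA_n^*}+\norm{B_n}\,\bigr]<\infty,
\end{equation}
then any two of the representatives of type $1$, $2$ and $3$ in the equivalence class of $J$ are asymptotic.
\end{theorem}

This theorem is also due to Kozhan \cite{K}, who treats the types separately. For type $2$, in both theorems, he uses Li's perturbation bound for the unitary polar factor \cite{Li}. For type $3$ he proves that
\begin{equation}\label{old}
\norm{\bdone-A}\le c(l)\,\norm{\bdone-(AA^*)^{1/2}}
\end{equation}
for matrices $A$ with positive eigenvalues. That proof combines compactness, Weyl's relations between eigenvalues and singular values, and a second-order expansion. He also notes that types $1$ and $2$ can be compared indirectly, through the Szeg\H{o} asymptotics established in \cite{KSz} and \cite{KJost}.

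Our proof treats the three types together and needs none of these tools. It rests on two observations. First, the blocks of a type $2$ matrix have positive eigenvalues too (Lemma~\ref{positive}), so polar factors need not be considered. Second, an estimate that does the job of \eqref{old} comes from expanding a single square, once $A$ is compared with $(A^*)^{-1}$ (Lemma~\ref{trace}).

From \cite{K} we keep the plan used there for type $3$: bound $\hs{A_n-\bdone}$ by means of traces and positivity of the eigenvalues, and then sum the increments of $\sigma_n$. The fact behind Lemma~\ref{positive}, that a product of two positive definite matrices has positive eigenvalues, is classical. Lemma~\ref{trace} is a multiplicative analogue of the familiar bound $\hs{Z-Z^*}\le\hs{Z+Z^*}$ for $Z$ with real spectrum, which expresses $\tr Z^2\ge0$; see Kahan \cite{Kahan} for the operator norm version. For triangular $A$, bounds on $A-\bdone$ in terms of $A^*A-\bdone$ were obtained by Edelman and Mascarenhas \cite{EM} in answer to a question of Parlett.

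\begin{remarks}
1. The proof gives a rate of convergence in Theorem~\ref{thm2}, with a constant independent of $l$. For each of the three pairs, $\sigma_\infty=\lim\sigma_n$ satisfies
\begin{equation}\label{rate}
\hs{\sigma_\infty-\sigma_n}\le2\sum_{k=n}^\infty\norm{A_k^{-1}}\,\hs{\bdone-A_kA_k^*}.
\end{equation}

\smallskip
2. Both theorems hold, with the same proofs, for all representatives whose blocks $A_n$ have positive eigenvalues for large $n$. The corresponding remark in the arXiv version of \cite{K} says ``real'', which must be read as ``positive'': the choice $A_n=\bdone$, $\widetilde A_n=-\bdone$, $B_n=\widetilde B_n=\bdnot$ gives $\sigma_n=(-1)^{n-1}\bdone$.

\smallskip
3. An example in \cite{K} shows that types $1$ and $2$ need not be asymptotic when $\norm{\bdone-A_nA_n^*}=O(1/n)$. Section~2 closes with an example in which all three pairs fail, at any prescribed nonsummable rate. It is not used in the proofs.
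\end{remarks}

\section{Proofs of the results}

\begin{lemma}\label{positive}
If $J$ is of type $1$, $2$ or $3$, then all eigenvalues of every $A_n$ are positive.
\end{lemma}

\begin{proof}
This is immediate for types $1$ and $3$. For type $2$, put $Q_0=\bdone$, so that $Q_n=Q_{n-1}A_n$ for $n\ge1$. If $A_nv=\lambda v$ with $v\ne0$, then $v^*Q_nv=\lambda\,v^*Q_{n-1}v$. Since $Q_n>0$ and $Q_{n-1}>0$, we get $\lambda>0$.
\end{proof}

\begin{lemma}\label{trace}
If the eigenvalues $\lambda_1,\ldots,\lambda_l$ of an $l\times l$ matrix $A$ are all positive, then
\begin{equation*}
\hs{A-\bdone}\le\norm{A^{-1}}\,\hs{\bdone-AA^*}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $X=A-\bdone$ and $Y=\bdone-(A^*)^{-1}$. Then
\begin{equation*}
\tr XY^*=\tr A+\tr A^{-1}-2l=\sum_{j=1}^l\bigl(\lambda_j+\lambda_j^{-1}-2\bigr)\ge0,
\end{equation*}
and therefore
\begin{equation*}
\hs{X}^2\le\hs{X}^2+2\real\tr XY^*+\hs{Y}^2=\hs{X+Y}^2 .
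\end{equation*}
Finally, $X+Y=(AA^*-\bdone)(A^*)^{-1}$, so $\hs{X+Y}\le\norm{A^{-1}}\,\hs{\bdone-AA^*}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
The two lemmas give
\begin{equation}\label{main}
\hs{A_n-\bdone}\le d_n,\qquad\text{where}\quad d_n=\norm{A_n^{-1}}\,\hs{\bdone-A_nA_n^*}.
\end{equation}
Since $A_nA_n^*\to\bdone$, we have $\norm{A_n^{-1}}^2=\norm{(A_nA_n^*)^{-1}}\to1$. Hence $d_n\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Condition \eqref{L1} forces $A_nA_n^*\to\bdone$, so again $\norm{A_n^{-1}}\to1$, and then \eqref{L1} gives $\sum d_n<\infty$. By \eqref{equiv} and the unitary invariance of both norms, the numbers $d_n$ are the same for all members of the equivalence class.

Now let $J$ and $\widetilde J$ be any two of the three representatives. From $\sigma_n\widetilde A_n=A_n\sigma_{n+1}$ we obtain
\begin{equation*}
\sigma_{n+1}-\sigma_n=\sigma_n(\widetilde A_n-\bdone)-(A_n-\bdone)\sigma_{n+1}.
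\end{equation*}
Applying \eqref{main} to $\widetilde J$ and to $J$ gives $\hs{\sigma_{n+1}-\sigma_n}\le2d_n$. Thus $\sigma_n$ converges, and \eqref{rate} holds.
\end{proof}

\begin{example}
Let $\varepsilon_n>0$ satisfy $\varepsilon_n\to0$ and $\sum\varepsilon_n=\infty$. We construct an equivalence class with $l=2$, $B_n=\bdnot$ and $\norm{\bdone-A_nA_n^*}=O(\varepsilon_n)$ in which no two of the three types are asymptotic. For real $t$ and $\theta$, put
\begin{equation*}
L(t)=\begin{pmatrix}1&0\\2t&1\end{pmatrix},\qquad
R(\theta)=\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix}.
\end{equation*}
Both are one-parameter groups. For $\theta=\arctan t$,
\begin{equation}\label{shear}
L(t)R(\theta)=\begin{pmatrix}\cos\theta&\sin\theta\\ \sin\theta&\cos\theta+2t\sin\theta\end{pmatrix}>0,
\end{equation}
because this matrix is real symmetric with determinant $1$, and $\cos\theta>0$.

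Take $A_n=L(t_n)$ with $t_n=\pm\varepsilon_n$. Then $J$ is of type $3$, $\norm{\bdone-A_nA_n^*}=O(\varepsilon_n)$, and $A_1\cdots A_n=L(T_n)$ with $T_n=t_1+\cdots+t_n$. Set
\begin{equation*}
\alpha_n=\sum_{j=1}^n\arctan t_j,\qquad \beta_n=\arctan T_n .
\end{equation*}
By \eqref{shear}, the choice $\sigma_{n+1}=R(\alpha_n)$ in \eqref{equiv} produces type $1$, since it gives $\widetilde A_n=\sigma_n^*L(t_n)R(\arctan t_n)\sigma_n$. The choice $\sigma_{n+1}=R(\beta_n)$ produces type $2$, since it gives $\widetilde A_1\cdots\widetilde A_n=L(T_n)R(\beta_n)$. Types $1$ and $2$ are therefore related by the unitaries $R(\beta_n-\alpha_n)$.

Choose plus signs until $T_n>1$, then minus signs until $T_n<0$, and repeat. Each run ends because $\sum\varepsilon_n=\infty$. Let the $k$th run of plus signs occupy the indices $m_k<n\le n_k$. Since $\varepsilon_n\to0$, we have $T_{m_k}\to0$ and $T_{n_k}\to1$. Together with $(\arctan t)/t\to1$ as $t\to0$, this yields
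\begin{equation*}
\alpha_{n_k}-\alpha_{m_k}\to1,\qquad \beta_{n_k}-\beta_{m_k}\to\pi/4 .
\end{equation*}
None of the numbers $1$, $\pi/4$, $\pi/4-1$ lies in $2\pi\mathbb Z$. Hence none of the sequences $R(\alpha_n)$, $R(\beta_n)$, $R(\beta_n-\alpha_n)$ is Cauchy.
\end{example}

\end{document}
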